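# Rewiring in evolving networks: the two regimes beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Growing networks are reshaped by the rewiring of their links, an effect that has so far been calculated by neglecting the correlations between neighboring nodes. We analyze the extended model of Albert and Barabási without this approximation. Comparing the dynamics with its time reverse, we prove that at large mean degree $d$ rewiring leaves the scale-free distribution unchanged until there are about $d^2$ rewirings per node, up to logarithmic factors, and that beyond this scale the distribution becomes geometric. For any fixed frequencies of the local events, the tail exponent tends to 3 as the number of links per event grows. Finally, we obtain the exact first-order effect of rewiring on the exponent at every mean degree, which shows that the existing mean-field formula is not exact.

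---

Few real networks keep their links in place. Authors redirect hyperlinks, firms change suppliers and people replace one acquaintance by another, all while the system continues to grow. Growth with preferential attachment produces a degree distribution $P(k)\sim k^{-\gamma}$ [1,2], so it is natural to ask how much rearrangement this power law can withstand.

Albert and Barabási [3] addressed this question with a model in which $m$ links are added with probability $p$, $m$ links are rewired with probability $q$, and a node is added with probability $r=1-p-q$. Their continuum theory gives $\gamma=3-2q+r/m$ for $q<q_{\max}=\min\{1-p,(1-p+m)/(1+2m)\}$, and their simulations approach an exponential as $q\to1$. Bauke and Sherrington [4] pointed out that this theory charges the loss of a rewired link to a random node, whereas the rules charge it to a neighbor of a random node. Taking that neighbor to be found in proportion to its degree, they obtained a result that can be written as

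$$\gamma_{\rm MF}=1+\frac{2(1+1/d)}{1-2\lambda},\qquad d=\frac{2m(1-q)}{r},\qquad \lambda=\frac{qr}{4m(1-q)^2},\tag{1}$$

with a transition at $\lambda=1/2$. However, node $j$ really loses links at a rate proportional to the sum of $1/k_i$ over its neighbors, so the equations for the degrees do not close. Exact solutions of the master equation [5] presuppose a closure, as do treatments of neighbor-based deletion [6,7]. Rigorous transitions are known for models with deletion [8,9], but we know of no rigorous result for the rewiring rule of Ref. [3].

In this paper we treat that rule with no closure assumption. We first show that the history of the network is comparable to a reversible process run backward. From this we derive the continuum limit, bound the tail of $P(k)$, and prove the convergence to an exponential. These results establish the large-$m$ limit of (1) and the scale of its transition. We then compute the exponent to first order in the rewiring rate for every $m$, and find that degree correlations change it.

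*Extended model:* We start with $m_0\ge2$ isolated nodes. Every link is placed by a node $i$, its *initiator*, and its other end $j\neq i$ is chosen with probability proportional to $k_j+1$, using the current degrees. Each timestep is of one of three types:

(i) *With probability $p$, $m$ links are added*, each by a uniformly chosen initiator.

(ii) *With probability $q$, $m$ rewirings are attempted.* In each, a uniformly chosen initiator picks one of its links uniformly, detaches it from the neighbor, and places it again. If the initiator is isolated, nothing happens.

(iii) *With probability $r>0$, a new node arrives* and initiates $m$ links.

These are the rules of Ref. [3]. The exclusion of self-links, the admission of parallel links and the treatment of isolated initiators are our conventions. We call each single placement or rewiring attempt a *move*, and put

$$a=\frac{pm}{r},\qquad \rho=\frac{qm}{r},\qquad b=\frac{d}{2(d+1)},\qquad\text{so that}\quad d=2(m+a),\quad \lambda=\frac{\rho}{d^2}.\tag{2}$$

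The network has $N$ nodes, numbered by arrival, and $E$ links, of which $A_{ij}$ join $i$ to $j$. The total weight is $Z=2E+N$. The fractions of nodes with degree $k$ and with degree above $k$ are $P_t(k)$ and $F_t(k)$, and $\langle\cdot\rangle$ denotes expectation. The limit $t\to\infty$ is always taken first, and $o(\cdot)$ and $O(1/N)$ refer to it.

Almost surely the sequence of step types, or *schedule*, has $N/t\to r$, with $(a+o(1))N$ link additions and $(\rho+o(1))N$ rewirings. Unless stated otherwise we condition on such a schedule; Fatou's lemma then removes the conditioning. Since $k_i\le E$, excluding the initiator removes at most about half of the weight $Z$. Averaged over a uniform initiator, it removes a fraction $O(1/N)$.

*Time reversal:* Take a Pólya urn with one ball per node, draw $2E$ times, and join the draws in consecutive pairs. A network $G$ without self-links appears with probability

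$$\pi(G)=\frac{(N-1)!\,2^E E!}{(Z-1)!}\;\frac{\prod_i k_i!}{\prod_{i<j}A_{ij}!}.\tag{3}$$

These weights sum to at most one. The urn is known to be the equilibrium of fixed-size networks in which a uniformly chosen link is rewired [10,11]. For a transition with kernel $K$, define $R(G')=\sum_G\pi(G)K(G,G')/\pi(G')$. The three processes give the following, where $N,E,Z$ refer to $G$ and $k'$ denotes degrees in $G'$.

(i) Node $i$ adds a link to $j$ with probability $k_j'/[N(Z-k_i')]$. Summing over $j$ and $i$,

$$R=\frac{Z+1}{2E+2}\,\frac1N\sum_{i:\,k_i'>0}\frac{Z}{Z-k_i'}=\Big(1+\frac1d\Big)\big(1-P(0)\big)+o(1).\tag{4}$$

(ii) Node $i$ moves a link from $j$ to $l\ne j$ with probability $A_{ij}(k_l+1)/[Nk_i(Z-k_i-2)]$. The move leaves $k_i$ unchanged and multiplies $\pi$ by $A_{ij}(k_l+1)/[k_j(A_{il}+1)]$. Thus every rewiring move satisfies detailed balance, and $R=1$.

(iii) A new node makes $A_j$ links to each $j$ with probability $(m!/Z^{(m)})\prod_j(k_j+1)^{(A_j)}/A_j!$, where $x^{(n)}$ is the rising factorial. Hence $R=0$ unless the last node has degree $m$, in which case

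$$R=\frac{(Z+m)^{(m+1)}}{N2^m(E+1)^{(m)}}=\frac1{g(m)}+o(1),\qquad g(k)\equiv\frac{d^k}{(d+1)^{k+1}}.\tag{5}$$

The backward kernel $\hat K(G',G)=\pi(G)K(G,G')/[\pi(G')\max R]$ has row sums at most one, and equals $K$ for a rewiring. Let $\widehat{\Pr}$ be the measure on histories that starts from $\pi$ at the final time and runs backward with these kernels. The initial network has $\pi=1$, so multiplying along a history gives

$$\Pr=M\,\widehat{\Pr},\qquad \ln M=\sum\ln\max R\le N[\ln(d+1)+1]\tag{6}$$

for large $N$. This bound does not depend on the number of rewirings.

*Continuum theory:* We call $\ln(N/i)$ the age of node $i$. Let

$$\kappa(x)=(d-m)e^{x/2}-(d-2m),\tag{7}$$

which solves $\kappa'=a+\kappa/2$ with $\kappa(0)=m$. We show that for fixed $T$ and large $N$, with probability at least $1-e^{-N}$,

$$\sum_{Ne^{-T}<i\le N}\big|k_i-\kappa(\ln(N/i))\big|\le C_TN\sqrt{(\rho+d)\ln d},\tag{8}$$

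where $C_T$ depends only on $T$.

In a move that is not a rewiring, the mean increment of $k_i+1$ is $(k_i+1)/Z$, plus $1/N$ if the move is a link addition. The errors in this expression sum over $i$ to $O(1/N)$. Let $\omega_n$ be the product of $1+1/Z$ over all such moves after move $n$; it is at most $e^T$ in the period concerned. Solving the linear recursion expresses $k_i+1$, apart from these errors, as the sum of three terms:

- a deterministic term, which converges to the solution of $y'=a+by$, $y(0)=m+1$, and so lies within $C_T$ of $\kappa$;
- the martingale increments of the additions, weighted by $\omega_n$;
- the changes of $k_i$ in the rewirings, weighted by $\omega_n$.

To control the last term we use the forward–backward decomposition of Lyons and Zheng [12]. Fix signs $\sigma_i=\pm1$ for the nodes in (8), put $\sigma_i=0$ for the others, and let $f=\sum_i\sigma_ik_i$. The mean change of $f$ in one rewiring is

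$$\Theta(G)=\frac{1-P(0)}{Z}\sum_j\sigma_j(k_j+1)-\frac1N\sum_{i:\,k_i>0}\sum_j\frac{A_{ij}\sigma_j}{k_i}+O(1/N).$$

A single move changes $\Theta$ by $O(1/N)$. For a rewiring $G\to G'$ we therefore have

$$2\Delta f=[\Delta f-\Theta(G)]-[-\Delta f-\Theta(G')]+O(1/N).\tag{9}$$

The first bracket is a bounded martingale increment under $\Pr$, and the second is one under $\widehat{\Pr}$. There are at most $(\rho+d)N$ moves. By the Azuma–Hoeffding inequality and (6), each of the three weighted martingales exceeds $x$ in modulus with probability at most $2(1+M)\exp[-x^2/(C_T(\rho+d)N)]$. Taking $x$ of the order of the right side of (8) and summing over at most $2^N$ choices of signs proves (8).

The ages are asymptotically exponential with mean one. Thus the degree $\kappa$ exceeds $k$ with probability

$$F(k)=\Big(\frac{d-m}{k+d-2m}\Big)^2\quad(k\ge m),\qquad F(k)=1\quad(k<m).\tag{10}$$

This is a generalized power law, $P(k)\propto(k+2a)^{-3}$, in which the rewiring rate does not appear.

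*Phase diagram and scaling:* We say that the network has *exponent* $\gamma\pm\epsilon$ if there are $c,C>0$ such that, for all $k\ge1$,

$$c\,k^{1-\gamma-\epsilon}\le\liminf_t\langle F_t(k)\rangle\le\limsup_t\langle F_t(k)\rangle\le C\,k^{1-\gamma+\epsilon}.\tag{11}$$

Our results are the following.

**(a)** *For every $\epsilon>0$ there is $\delta>0$ such that, if $(\rho+d)\ln d\le\delta d^2$, then $\sup_k|F_t(k)-F(k)|\le\epsilon$ with probability tending to one.*

**(b)** *For every $p,q$ with $p+q<1$ and every $\epsilon>0$, the network has exponent $3\pm\epsilon$ for all sufficiently large $m$.*

**(c)** *For fixed $m$ and $a$ and small $\rho$, the network has exponent $1+1/\alpha\pm O(\rho^2)$, where*

$$\alpha=b+\rho\Big(\frac1{d+1}-\mu\Big)\tag{12}$$

*and $\mu=\mu(m,a)$ is given by (17) below.*

**(d)** *For every $\epsilon>0$ there is $C_\epsilon$ such that, if $\rho\ge C_\epsilon d^2\ln^2d$, then*

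$$\limsup_t\Big\langle\sum_kP_t(k)\ln\frac{P_t(k)}{g(k)}\Big\rangle\le\epsilon .$$

Statement (a) follows from (8). All but a fraction $e^{-T}+C_T\delta^{1/4}+o(1)$ of the nodes have degree within $\delta^{1/4}d$ of $\kappa$, and the density of (10) is at most $4/d$.

Together, (a) and (d) locate the change of shape at $\rho=d^2$, up to logarithms. For $p=0$ and large $m$, it occurs between $1-q\sim(\ln m)/m$ and $1-q\sim1/(m\ln^2m)$. By (b), as $m\to\infty$ the scale-free regime reaches every point of the triangle $p+q<1$, including those with $q>q_{\max}$.

For (b) and (c) we use one elementary observation. Suppose that a random node of age between $s$ and $s+1$ has mean degree at least $ce^{(\alpha-\epsilon)s}$ for large $s$. Suppose also that for all $s$ its $n$th moment is at most $Ce^{n(\alpha+\epsilon)s}$, where $n\ge2$ and $n(\alpha+\epsilon)>1$. Then the exponent is $1+1/\alpha\pm O(\epsilon)$. The upper bound in (11) is Markov's inequality integrated against $e^{-s}ds$. For the lower bound, the Paley–Zygmund inequality shows that a fraction at least $c'e^{-4\epsilon s}$ of these nodes exceed half the mean.

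*Scale-free regime:* We now prove (b). Equation (8) is not sufficient, because the tail is carried by a vanishing fraction of the nodes. We therefore follow a single node, viewing its links as an age-dependent branching population, as in Ref. [13].

Fix $p$ and $q$, so that $a/m$, $\rho/m$ and $\kappa/m$ do not depend on $m$. We measure time by $v=\ln N$ and write $\kappa_i(v)=\kappa(v-\ln i)$. If an initiator of age $x$ followed (7) exactly, it would leave a given link in place for a time $s$ with probability $S_x(s)=\exp(-\int_x^{x+s}\rho/\kappa)$. This suggests the kernel

$$\Phi(s)=\frac1d\Big[mS_0(s)+(a+\rho)\int_0^\infty e^{-x}S_x(s)\,dx\Big].\tag{13}$$

It depends only on $p$ and $q$, and is nonincreasing with a limit $\phi>0$. Since $(e^{-x/2}\kappa)'=ae^{-x/2}$, we have

$$e^{-x/2}\kappa(x)=mS_0(x)+(a+\rho)\int_0^xe^{-y/2}S_y(x-y)\,dy.$$

Multiplying by $e^{-x/2}$ and using $\int_0^\infty e^{-x}\kappa\,dx=d$, we find $\int_0^\infty e^{-s/2}\Phi(s)\,ds=1$. By the renewal theorem [14], the solution of $X(u)=1+\int_0^u\Phi(u-w)X(w)\,dw$ then satisfies

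$$c_0e^{u/2}\le X(u)\le C_0e^{u/2},\tag{14}$$

with positive constants depending only on $p$ and $q$.

Consider a window $[v,v+T]$, and let $C$ denote constants depending only on $p,q,T$. The window contains at most $Cme^v$ moves. Let $j$ be any node present at time $v$, and put $D=k_j+1$. We claim that for any $\epsilon_1>0$, if $m$ is large, then at every time $u$ in the window

$$D(u)=\int_v^u\Phi(u-w)D(w)\,dw+D_{\rm old}(u)+\mathcal E(u),\tag{15}$$

where $0\le D_{\rm old}\le D(v)$ and $\|\mathcal E(u)\|_2\le\epsilon_1D(v)+Cm$. The norm is conditional on the history up to $v$, and the claim holds outside a set of histories whose probability is exponentially small in $e^v$. Such sets do not affect moments, since degrees are at most $Z$.

Let $D^*$ be $D(v)$ plus the number of moves in the window in which $j$ is the initiator or receives a link. In one move these events have probabilities at most $e^{-v}$ and $CD/(me^v)$. Gronwall's inequality therefore gives $\|D^*\|_3\le C(D(v)+m)$. The proof of (15) has three steps.

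(i) *Most nodes follow the continuum curve.* Fix $\delta,\eta\in(0,1/2)$. Call $i$ *on track* when $|k_i-\kappa_i|\le\delta m$, and let $\mathcal B$ be the set of nodes that are off track at some moment of the window after their birth. Let $\Gamma$ be the event that $|\mathcal B|\le\eta e^v$ and that at most $C\eta me^v$ moves of the window have their initiator in $\mathcal B$. For large $m$, $\Gamma$ fails with probability exponentially small in $e^v$.

To see this, set aside the $\eta e^v/3$ oldest nodes, so that the others have $\kappa_i\le C_1m$. Divide the window into intervals of a small length $h$. By (8), for large $m$ at most $\eta e^v/3$ of the other nodes are farther than $\delta m/4$ from $\kappa_i$ at some endpoint of an interval. Any remaining node of $\mathcal B$ must gain $\delta m/2$ links within one interval while its degree is below $(C_1+1)m$.

For a fixed set $U$ of nodes, the number of such gains in one interval is dominated by twice a binomial variable of mean $C_2hm|U|$. Here $C_1$ and $C_2$ are independent of $h$ and $m$. For small $h$, the Chernoff bound gives probability at most $e^{-c\delta m|U|}$ for $\delta m|U|/2$ gains. For large $m$ this survives a union bound over all sets of size $\eta he^v/(4T)$, which bounds $|\mathcal B|$.

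The same union bound controls the moves initiated by any set of $\eta e^v$ nodes. Their number is at most $\eta me^v$ at births, plus a binomial variable of mean at most $C\eta me^v$. From now on we condition on a history for which $\Gamma^c$ still has exponentially small probability.

(ii) *Linking to $j$ rarely drives a node off track.* Call a link received by $j$ in the window *spoiled* if its initiator is off track at some moment of the window while the link is in place, that is, before either end rewires it. Condition on everything up to move $n$, including its initiator $i$ and any detachment. Let $\Pr_j$ be the law of the future when the link $e$ placed in this move goes to $j$.

For a third node $l$, let $\mathcal A_l$ be the event that $e$ is spoiled and that $l$ stays on track until then. A sequence of moves realizing $\mathcal A_l$ under $\Pr_j$ is also possible under $\Pr_l$, and it gives $i$ the same degrees. Only the degrees of $j$ and $l$ differ, each by one, and $k_l\ge m/2$. Hence the ratio of its probability under $\Pr_j$ to that under $\Pr_l$ gains:

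- a factor at most $1+2/D$ whenever $j$ receives a link;
- a factor at most $1+4/m$ whenever $j$ or $l$ is the initiator;
- a factor at most one otherwise.

The sum of the logarithms of these bounds has mean at most $C$ under $\Pr_j$. By Markov's inequality, for any $Q>1$,

$${\Pr}_j(\mathcal A_l)\le C/\ln Q+Q\,{\Pr}_l(i\in\mathcal B).$$

We average this over $l$. On $\Gamma$, all but a fraction $\eta+o(1)$ of the nodes $l$ stay on track. Moreover, a node of degree at least $m/2$ receives $e$ with probability at least $1/(Ce^v)$. Thus

$${\Pr}_j(e\text{ spoiled},\ \Gamma)\le2\eta+C/\ln Q+CQ\beta_n,\tag{16}$$

where $\beta_n$ is the conditional probability that $i\in\mathcal B$ when the end of $e$ is not prescribed.

The variable $\sum_n\beta_n/(me^v)$ is at most $C$, and by step (i) its mean is at most $C\eta$. Multiply (16) by the probability that $j$ receives $e$, which is at most $CD^*/(me^v)$, sum over $n$, and apply the Cauchy–Schwarz inequality. With $Q=\eta^{-1/4}$, the mean number of spoiled links is at most $C(D(v)+m)/\ln(1/\eta)$. This number is at most $D^*$, so interpolation between $L^1$ and $L^3$ bounds its $L^2$ norm by $C(D(v)+m)[\ln(1/\eta)]^{-1/4}$.

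(iii) *Counting the links.* Fix $u$. At time $w\le u$, give weight $\exp(-\int_w^u\rho/\kappa_i)$ to each link that $j$ has received in the window from an initiator $i$, and that is still in place and unspoiled. Let $Y(w)$ be the total weight. Then $Y(v)=0$, and $Y(u)$ is the number of these links.

Receptions add to $Y$ a compensator equal to the integral in (15), with error at most $C(\eta+1/m)D^*+C$ on $\Gamma$. Here $\eta$ accounts for isolated initiators, which lie in $\mathcal B$, and $1/m$ for the difference between $d$ and $d+1$. Sums over the schedule may be replaced by integrals because the total variation of $D$ is at most $2D^*$.

Each weight grows at relative rate $\rho/\kappa_i$, while the initiator removes the link at rate $\rho/k_i$. For an unspoiled link these rates agree within $C\delta$, giving a total error at most $C\delta D^*$. The martingale associated with receptions and removals has variance at most $C\langle D^*\rangle$.

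All remaining links of $j$, and all other changes of $Y$, are of three kinds. Links in place since time $v$ form $D_{\rm old}-1$. Links placed or rewired by $j$ itself contribute at most $Cm$ in $L^2$. Spoiled links were bounded in step (ii). Taking $\delta$ and $\eta$ small and then $m$ large proves (15).

We now iterate (15) over windows, with $T$ large. Minkowski's inequality and (14) give

$$\|D(u)\|_2\le C_0e^{(u-v)/2}\big(2D(v)+Cm\big).$$

Choose $T$ with $2C_0\le e^{\epsilon T}$. A node of age $s$ then has $\|D\|_2\le C'me^{(1/2+\epsilon)s}$, which is the required second moment.

For the first moment, let $x(u)$ be the average of $\langle D(u)\rangle$ over the nodes born in one unit of time. Put $c_1=\phi/(4\Phi(0))$ and take $\epsilon_1\le\min(\phi c_1/4,1/2)$. Call $v$ *stable* if $x(v)\ge Cm/\epsilon_1$ and $\int_v^{v+1}x\ge c_1x(v)$. For stable $v$ and $v+1\le u\le v+T$, Eq. (15) gives

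$$x(u)\ge\tfrac12\phi c_1x(v)+\int_{v+1}^u\Phi(u-w)x(w)\,dw.$$

By (14), $x(u)\ge c_2x(v)e^{(u-v)/2}$, with $c_2>0$ depending only on $p$ and $q$.

Let $v'=v+T-1$ and $W=\int_v^{v'}x$. For large $T$ the ratio $W/x(v)$ is large, so (15) gives $x(v')\le2\Phi(0)W$ and $x\ge\phi W/2$ on $[v',v'+1]$. Hence $v'$ is stable, and $x(v')\ge e^{(1/2-\epsilon)(T-1)}x(v)$.

To start the induction, choose an age $T_0$ with $\kappa(T_0)\ge2Cm/\epsilon_1$. For large $m$, Eq. (8) shows that $x$ is close to the average of the increasing function $\kappa$ during the unit of time after the youngest of these nodes reaches that age. This provides a stable time. The mean degree at age $s$ is therefore at least $cme^{(1/2-\epsilon)s}$, and (b) follows with $\alpha=1/2$, $n=2$.

*Degree correlations:* We next prove (c). Here constants depend on $m$ and $a$, time is $\ln t$, and we average over the schedule. Without rewiring, a degree follows the birth process with generator

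$$\mathcal Lf(k)=[a+b(k+1)]\,[f(k+1)-f(k)].$$

Define the distributions $P^0$ and $\nu$ on $k\ge m$, and the number $\mu$, by

$$(1-\mathcal L^*)P^0=\delta_m,\qquad (b-\mathcal L^*)\nu=\frac{m\delta_m+aP^0(\cdot-1)}{d+1},\qquad \mu=\sum_k\frac{\nu(k)}{k}.\tag{17}$$

Both equations are first-order recursions in $k$. They describe, at $\rho=0$, the degree of a typical node and of a neighbor of a hub.

A rewiring changes the degree counts by at most 4 in $\ell^1$. Limit points of $P_t$ therefore obey $\dot P=\delta_m-P+\mathcal L^*P$ up to a term of norm $4\rho$. Since $\mathcal L^*$ generates an $\ell^1$ contraction, $\limsup_t\|P_t-P^0\|_1\le4\rho$ almost surely.

Let $h$ be the bounded solution of $(b-\mathcal L)h=1/k$ on $k\ge1$. Then $0<h\le1/(bk)$, and the equation itself gives $|h(k+1)-h(k)|\le C/k^2$. For a node $j$ put

$$V=\sum_iA_{ij}\,[1-\rho h(k_i)]=k_j\,[1+O(\rho)].$$

The drift of $V$ has three parts.

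(i) Received links contribute $(k_j+1)[b+\rho/(d+1)-\rho\mu+O(\rho^2)]$. Here we used $\mu=[mh(m)+a\sum_kP^0(k)h(k+1)]/(d+1)$, which follows from (17).

(ii) A link to a node of degree $k$ contributes $-\rho\mathcal Lh(k)-\rho/k=-\rho bh(k)$, through the growth of that node and the removal of the link. Rewirings change $k$ at a rate $O(\rho k)$, which adds only $O(\rho^2)$. The sum over links is $b(V-k_j)+O(\rho^2)k_j$.

(iii) Moves initiated by $j$ contribute between $-O(\rho^2)$ and $a+O(\rho^2)$.

The total drift is $[\alpha+O(\rho^2)]V$, plus a term between $b/2$ and $a+1$. The jumps of $V$ are bounded, and their absolute values accumulate at a rate at most $C(V+1)$. In particular, at bounded age all moments are bounded, so the event on which $P_t$ or the schedule is atypical contributes $o(1)$.

Consequently, at age $s$ we have $\langle V\rangle\ge ce^{(\alpha-C\rho^2)s}$. By induction on $n$, we also have $\langle V^n\rangle\le Ce^{n(\alpha+C\rho^2)s}$ for $n\le4$. Since $b\ge1/3$, we may take $n=4$, and (c) follows. Choosing initiators only among nonisolated nodes, as in Ref. [4], changes the rewiring rates by $O(\rho^2)$ and leaves (c) intact.

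The theory of Ref. [3] amounts to setting $\mu=0$ in (12), and Eq. (1) to setting $\mu=1/d$. Pairing the equation for $\nu$ with $1/k$ gives

$$d\mu-1=a\Big[\sum_k\frac{P^0(k)}{k+1}-(d+1)\sum_k\frac{\nu(k)}{k(k+1)}\Big].\tag{18}$$

Thus (1) is correct to first order when $p=0$, but not in general. For $m=1$ the first sum is at most $1/2$. As $a\to0$ we have $d\to2$, $\nu(1)\to1/3$ and $\nu(2)\to1/6$, so the second term is in the limit at least $7/12$. Hence $\mu<1/d$ for small $a>0$, and for small $\rho>0$ the tail is strictly heavier than (1) predicts.

*Exponential regime:* To prove (d) we balance the entropy supplied by growth against that dissipated by rewiring, in the spirit of Ref. [15]. Relabel the nodes at random after each step. Let $\mathcal H_t$ be the relative entropy, with respect to $\pi$, of the law of the network given the schedule, averaged over schedules. Atypical schedules have exponentially small probability and contribute $o(1)$ below.

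Write $H(P)$ for the Shannon entropy. The largest entropy at mean $x$ is that of the geometric law, $H_*(x)=\ln(1+x)+x\ln(1+1/x)$. Put $\Delta(P)=H_*(d)-H(P)$. Since $P_t$ has mean $d+o(1)$, the sum in (d) equals $\Delta(P_t)+o(1)$.

The urn makes all degree sequences equally likely, so it gives a distribution $P$ probability at most $e^{-N\Delta(P)+o(N)}$. Only $e^{o(N)}$ distributions are possible, and therefore

$$\mathcal H_t\ge rt\,\langle\Delta(P_t)\rangle-o(t).\tag{19}$$

Applying a common kernel cannot increase relative entropy, so an addition raises $\mathcal H$ by at most $\langle\ln R\rangle$. For a link, (4) gives $\ln R\le[1-(d+1)P(0)]/d+o(1)$. For a node, relabeling turns (5) into $R=P(m)/g(m)+o(1)$.

By detailed balance, a rewiring lowers $\mathcal H$ by the relative entropy between two laws of the move. In the first it is performed from the current network. In the second it is performed from the updated network and read backward. For any bounded $\psi$, this relative entropy is at least $\langle\psi\rangle_1-\langle e^\psi-1\rangle_2$.

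Let $k$ be the degree of the initiator and $l$ that of the neighbor it leaves. Take $\psi=k\chi(k,l)$, and $\psi=0$ for an isolated initiator. Here $\chi$ is antisymmetric, has finite support, and depends continuously on $P$. Then $\langle\psi\rangle_1$ is the mean of $N^{-1}\sum_{i,j}A_{ij}\chi(k_i,k_j)$, which vanishes whatever the correlations.

Under the second law the neighbor is a freshly chosen end, so $(k,l)$ has probability $P(k)\,lP(l-1)/(d+1)+o(1)$. For $k<l$ put $X=P(k)P(l-1)$ and $Y=P(k-1)P(l)$. By convexity, the pairs $(k,l)$ and $(l,k)$ together contribute $1/(d+1)$ times

$$lX(e^{k\chi}-1)+kY(e^{-l\chi}-1)\le k\big[X(e^{l\chi}-1)+Y(e^{-l\chi}-1)\big].$$

Choose $e^{2l\chi}=(Y+\xi)/(X+\xi)$ for $l\le1/\xi$, and let $\xi\to0$. The right side tends to $-k(\sqrt X-\sqrt Y)^2$, and its sum converges uniformly over distributions of bounded mean. Each rewiring thus lowers $\mathcal H$ by at least $\langle B(P)\rangle/[2(d+1)]-o(1)$, where

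$$B(P)=\sum_{k,l\ge1}\min(k,l)\Big(\sqrt{P(k)P(l-1)}-\sqrt{P(k-1)P(l)}\Big)^2.$$

Summing the three processes, we obtain for any $\eta>0$

$$\mathcal H_{t+1}-\mathcal H_t\le r\Big\langle I(P_t)-\frac{\rho B(P_t)}{2(d+1)}\Big\rangle+o(1),\tag{20}$$

$$I(P)=\ln\Big(\frac{P(m)}{g(m)}+\eta^2\Big)+\frac ad\big[1-(d+1)P(0)\big].$$

In what follows $C$ denotes absolute constants and $\eta$ is small. We show that if $\rho\ge Cd^2\ln^2d/\eta^2$, then every $P$ of mean at most $(1+\eta)d$ satisfies

$$I(P)-\frac{\rho B(P)}{2(d+1)}\le\frac34\Delta(P)+C\eta\ln\frac1\eta.\tag{21}$$

We always have $I\le C\ln d$ and $\Delta\ge-\eta$, so (21) holds when $B>\eta^2/(d\ln d)$. Assume then that $B\le\eta^2/(d\ln d)$. We proceed in three steps.

(i) *$P$ is nearly geometric.* Put $x_k=\sqrt{P(k)}$. Let $K$ be the largest integer with $\sum_{k\ge K-1}P(k)\ge1/2$, so that $1\le K\le5d$ and $\sum_{k<K}P(k)>1/2$. Keeping the terms $l\ge K$ of $B$, we find a ratio $\zeta=x_l/x_{l-1}$ for which $e_k=x_k-\zeta x_{k-1}$ obeys $\sum_{k\ge1}\min(k,K)e_k^2\le2B$. It follows that

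$$\sum_{k\le3K}|e_k|\le\frac{C\eta}{\sqrt d},\qquad \Big(\sum_{k>K}e_k^2\Big)^{1/2}\le\frac{C\eta}{\sqrt{dK}}.$$

By the first bound, $x$ has $\ell^2$ norm at least $\min(\zeta,1)^{2K}/\sqrt2-C\eta$ on each of $[K,2K)$ and $[2K,3K)$. These two blocks together carry probability less than $1/2$. Hence $z=\zeta^2$ satisfies $z^K\le3/4$, and so $1-z\ge1/(4K)$.

Now $x_k-x_0\zeta^k=\sum_{j=1}^k\zeta^{k-j}e_j$. Splitting the sum at $j=K$ and using Young's inequality, this difference is at most $C\eta/\sqrt d$ pointwise and at most $C\eta$ in $\ell^2$. Normalization gives $P(0)=(1-z)(1+O(\eta))$. Thus $P$ is within $C\eta$ in total variation of the law $(1-z)z^k$.

(ii) *The supply is small.* Put $y=(d+1)(1-z)$. Then $z(1+1/d)=1-(y-1)/d$. Using $g(m)\ge e^{-1/2}/(d+1)$ and $m+a=d/2$, step (i) gives

$$e^{I/2}\le(1+C\eta)\sqrt y\,e^{-(y-1)/4+C\eta y}+C\eta.$$

Since $\ln y\le y-1$, we obtain $I\le\frac23\max(\ln y,0)+C\eta$. This proves (21) when $y\le1$.

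(iii) *The entropy deficit exceeds it.* For $y>1$, write $P=(1-\theta)P'+\theta P''$ with $\theta=C\eta$ and $(1-\theta)P'(k)\le(1-z)z^k$. The means of $P'$ and $P''$ are at most $[(d+1)/y-1]/(1-\theta)$ and $2d/\theta$. Because $1/(x+1)\le H_*'(x)\le1/x$,

$$H(P')\le H_*(d)-\ln y-\ln(1-\theta),\qquad H(P'')\le H_*(d)+\ln(2/\theta).$$

Adding the entropy of mixing gives $\Delta\ge(1-\theta)\ln y-C\eta\ln(1/\eta)$. Together with step (ii), this proves (21).

Combining (19)–(21), we find

$$\mathcal H_{t+1}-\mathcal H_t\le\frac34\frac{\mathcal H_t}{t}+Cr\eta\ln\frac1\eta+o(1).$$

Hence $\limsup_t\mathcal H_t/t\le4Cr\eta\ln(1/\eta)$, and (19) proves (d). In particular, for $p=0$ and any fixed $m$, the distribution converges as $q\to1$ to $(2m)^k/(2m+1)^{k+1}$. This identifies the exponential limit indicated by the simulations of Ref. [3].

*Application to real networks:* Ref. [3] proposed measuring the frequencies of the local events by fitting $P(k)$. Statement (a) shows a limit of this method. When $d$ is large and $\lambda\ln d$ is small, networks with the same $m$ and $p/r$ have nearly the same cumulative distribution, however different their rewiring rates. In this regime the shape of the distribution carries, to leading order, no information on the rewiring rate. The fit of the actor network in Ref. [3] has $q=0$ and is not affected.

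*Discussion:* Rewiring by a random node is reversible, so it cannot by itself push the degrees in a preferred direction. It acts as a noise of size about $\sqrt\rho$, which competes with the degrees created by growth only when $\rho$ reaches $d^2$. This explains why the scale-free distribution extends far beyond $q_{\max}$, and why the mean-field theory of Ref. [4] has the right large-$m$ limit although, by (18), it is not exact.

Several questions remain open. We have not shown that $P_t(k)$ converges as $t\to\infty$, only that all its limit points obey the stated bounds. The logarithmic gap between (a) and (d) leaves the critical value of $\lambda$ undetermined. Finally, (d) controls the distribution in relative entropy, and does not prove that the extreme tail is exponential at a fixed $q<1$.
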